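\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\pf}{\noindent {\bf Proof: }}

\begin{document}
\title{A short proof that recurrent words with constant Abelian complexity
have at most three letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent Currie and Rampersad showed that a recurrent word with constant
Abelian complexity has at most $3$ distinct letters. We give a short proof,
in which one use of recurrence replaces most of their case analysis.
\end{abstract}

\section{Introduction}
Abelian complexity counts the factors of an infinite word without regard to
the order of their letters. In this note we give a short, self-contained
proof of the theorem of Currie and Rampersad \cite{CR11} on recurrent words
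for which this count is the same at every length.

For a finite word $u$ over the alphabet $\Sigma=\{1,2,\ldots,n\}$, let
$[u]\in\mathbb{Z}^n$ be the vector whose $i$th coordinate is the number of
occurrences of $i$ in $u$. Then $[uv]=[u]+[v]$, and $[u]=[v]$ exactly when
$u$ and $v$ are anagrams. The {\bf Abelian factors} of length $k$ of an
infinite word $w$ are the elements of
$$A_k=\{[u] : u\mbox{ is a factor of }w,\ |u|=k\},$$
and the {\bf Abelian complexity} of $w$ is the function $k\mapsto|A_k|$.
The word $w$ is {\bf recurrent} if each of its factors has infinitely many
occurrences.

Sturmian words are recurrent and have constant Abelian complexity $2$
\cite{CH73}. Richomme, Saari, and Zamboni \cite{RSZ11} found recurrent words
of constant Abelian complexity $3$, and asked whether the value $4$ is
possible. Currie and Rampersad ruled out $4$ and every larger value. In
contrast, Saarela \cite{Saa09} showed that every value $n\ge2$ is possible
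if the complexity need only be ultimately constant. More recently, Andrieu
and Vivion \cite{AV26} built on \cite{CR11} to prove the analogue of a
conjecture of Rauzy for alphabets of $4$ or more letters.

\begin{theorem}[Currie and Rampersad]\label{main}
If a recurrent word over an $n$-letter alphabet has exactly $n$ Abelian
factors of every length $k\ge1$, then $n\le3$.
\end{theorem}

The original proof, the only one known to us, works out the possible shapes
of the graph of factors of length $2$. It has eight cases and subcases,
several of which divide further. We take three ideas from it: the graph
itself, the count of factors of length $3$ by their middle letters, and the
use of a shortest gap, which ends our Case~1 and comes from its Case~2a.
All three are developed from scratch below.

The new step is to look at the distance $m$ between two occurrences of a
long prefix. An elementary sliding-window argument puts a translate of $A_k$
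inside $A_{m+k}$ for small $k$, and constant complexity turns this inclusion
into an equality (Lemma~\ref{return}). The Abelian factors of length $m$
then force enough short Abelian factors (Lemma~\ref{pairs}) that only two
cases remain.

\section{Proof of Theorem~\ref{main}}
Suppose that $n\ge4$, that $w$ is a recurrent word over $\Sigma$, and that
$|A_k|=n$ for all $k\ge1$. Then every letter occurs in $w$. By recurrence,
every factor extends to arbitrarily long factors on both sides.

\begin{lemma}\label{return}
There is a word $x$, of some length $m\ge1$, such that
$$A_{m+k}=[x]+A_k\qquad\mbox{for }1\le k\le4.$$
\end{lemma}
\pf Choose a prefix $u$ of $w$ containing every factor of length at most
$4$. Since $u$ occurs again, $xu$ is a prefix of $w$ for some nonempty word
$x$. Given a factor $y$ of length $k\le4$, choose $p$ so that $py$ is a
prefix of $u$. Both $p$ and $xpy$ are prefixes of $w$, so $xpy=pz$ for some
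factor $z$, and $[z]=[x]+[y]$. Thus $[x]+A_k\subseteq A_{m+k}$. Both sets
have $n$ elements. $\Box$

\medskip
Let $G$ be the graph on $\Sigma$ in which $a$ and $b$ are adjacent when
$[ab]\in A_2$. We allow loops. A loop counts as a cycle, and a letter with a
loop is its own neighbour.

\begin{lemma}\label{cycle}
The graph $G$ is connected and has exactly one cycle $C$. If two distinct
adjacent letters $a,b$ have a common neighbour $c$, then either $C$ is the
triangle $abc$, or $c\in\{a,b\}$ and $C$ is the loop at $c$. In particular,
$a$ and $b$ have no other common neighbour.
\end{lemma}
\pf The word $w$ is a walk through all $n$ vertices, and $G$ has $|A_2|=n$
edges. So $G$ is a tree with one edge added. If $c\notin\{a,b\}$, then $abc$
is a triangle; otherwise $c$ is adjacent to itself. $\Box$

\medskip
Call a letter a {\bf centre} of $T\in A_3$ if it is the middle letter of a
factor $u$ with $[u]=T$. If $[abc]$ has distinct centres $a$ and $b$, then
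these are adjacent and have the common neighbour $c$, so one of them lies on
$C$. Hence \emph{an element of $A_3$ has at most one centre off $C$}. For
each letter $y$ off $C$, choose an element $T_y\in A_3$ with centre $y$. The
elements $T_y$ are then distinct.

\begin{lemma}\label{pairs}
At least two pairs $\{a,b\}$ of distinct letters have the following
property: $a$ and $b$ are adjacent, they have a common neighbour $c$, and
for some neighbour $t$ of $c$,
$$[abc],\ [act],\ [bct]\in A_3\qquad\mbox{and}\qquad[abcc]\in A_4.$$
\end{lemma}
\pf Take $x$ and $m$ from Lemma~\ref{return}. Let $z$ be a factor of length
$m$ with $[z]\ne[x]$, and extend it by letters to a factor $c'b'zbct$. By
Lemma~\ref{return}, $[zb]=[x]+[a]$ for some letter $a$, so that
\begin{equation}\label{swap}
[z]=[x]+[a]-[b],\qquad a\ne b.
\end{equation}
Likewise $[b'z]-[x]=[b']+[a]-[b]$ lies in $A_1$, which forces $b'=b$. Now
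Lemma~\ref{return} and (\ref{swap}) show that every entry in the second row
of this table is an Abelian factor of $w$:
$$\begin{array}{c|cccccc}
\mbox{factor }v & bzb & zbc & c'bz & bzbc & zbct & c'bzbc\\ \hline
{[v]-[x]} & [ab] & [ac] & [c'a] & [abc] & [act] & [c'abc]
\end{array}$$
The words $c'b$ and $bct$ are also factors. So $a$ and $b$ are adjacent,
both $c$ and $c'$ are common neighbours, and $c'=c$ by Lemma~\ref{cycle}.
Thus $\{a,b\}$ has the stated property.

There are at least $n-1\ge3$ choices for $[z]$, and by (\ref{swap}) each
pair $\{a,b\}$ arises from at most two of them. $\Box$

\medskip
By Lemmas~\ref{cycle} and~\ref{pairs}, $C$ is a loop or a triangle.

\subsection*{Case 1: The cycle is a loop.}
Say the loop is at $1$. The two pairs of Lemma~\ref{pairs} are then
$\{1,a\}$ and $\{1,b\}$ with $a\ne b$, and for both the common neighbour is
$1$.

Besides the $n-1$ elements $T_y$, the set $A_3$ has just one element $E$. If
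$[111]\in A_3$, it must be $E$. The same holds for any $[y1z]\in A_3$ in
which $y,z\ne1$ are neighbours of $1$: an edge $yz$ would create a second
cycle, so neither $y$ nor $z$ is a centre. Lemma~\ref{pairs} for $\{1,a\}$
therefore gives $E=[111]$ if $t=1$, and $E=[a1t]$ if $t\ne1$. The same
applies to $\{1,b\}$, so
$$E=[111]\qquad\mbox{or}\qquad E=[a1b].$$
As $E$ has no centre other than $1$, each $T_y$ is the only element of $A_3$
with centre $y$.

Let $y\ne1$ be a neighbour of $1$. If $y\notin\{a,b\}$, then $w$ has no
factor $y1z$ or $z1y$ with $z\ne1$, since this would represent $E$. Hence
$[11y]\in A_3$. For $y\in\{a,b\}$ this holds by Lemma~\ref{pairs}. Since
$[11y]\ne E$, we have $[11y]=T_y$, so $1$ is the only neighbour of $y$. By
connectedness, every letter $y\ne1$ has $1$ as its only neighbour. Moreover,
\begin{equation}\label{four}
[111y]\in A_4\qquad\mbox{for all }y\ne1,
\end{equation}
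by Lemma~\ref{pairs} if $y\in\{a,b\}$, and because $11y11$ is a factor
otherwise.

Choose a factor $d1^ge$ with $d,e\ne1$ and $g$ as small as possible. Then
$g\ge1$, and $1^gy1^g$ is a factor for every $y\ne1$. So for $k=g+2$ and
$k=g+3$, the set $A_k$ contains the $n-1$ elements $[1^{k-1}y]$ with
$y\ne1$. (When $g=1$ and $k=4$, use (\ref{four}).) Each of these two sets
has only one further element.

In $A_{g+2}$ that element is $[d1^ge]$, so $1^{g+2}$ is not a factor. Thus,
whenever letters $y,z\ne1$ are separated in $w$ only by $1$'s, either
$y1^gz1$ or $y1^{g+1}z$ is a factor, and $[yz1^{g+1}]$ is the further
element of $A_{g+3}$. This applies in particular to $d,e$, so $[yz]=[de]$
for all such $y,z$. Hence $w$ has no letters other than $1$, $d$ and $e$,
contrary to $n\ge4$.

\subsection*{Case 2: The cycle is a triangle.}
The two pairs of Lemma~\ref{pairs} are edges of $C$. Name the vertices of
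$C$ so that these pairs are $\{a,b\}$ and $\{a,c\}$. Let $S$ be the set of
elements of $A_3$ that contain at least two different vertices of $C$. A
letter off $C$ has at most one neighbour on $C$, so none of the $n-3$
elements $T_y$ is in $S$. Therefore $|S|\le3$.

By Lemma~\ref{pairs}, $S$ has subsets
$$\{[act],[bct]\}\qquad\mbox{and}\qquad\{[abt'],[cbt']\}$$
for some letters $t,t'$. These are different two-element sets, since the
members of the first differ by $[a]-[b]$ and those of the second by
$[a]-[c]$. So they overlap, and their union is $S$. Within each subset, both
members have the same number of letters off $C$. This number is therefore
constant on $S$, and it is $0$ because $[abc]\in S$.

Now start at an occurrence of $ab$ or $ba$ in $w$, and read on to the first
letter $y$ off $C$. Such a letter is reached because $n\ge4$ and $w$ is
recurrent. We obtain a factor $pqy$ with $p,q$ on $C$, and $p\ne q$ because
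$G$ has no loop. So $[pqy]$ is an element of $S$ with a letter off $C$. This
contradiction completes the proof of Theorem~\ref{main}. $\Box$

\begin{rem}\rm
In Case~2 it would not be enough to use aperiodicity and the lengths up to
$4$. A recurrent aperiodic concatenation of the blocks $dabca$ and $dacba$
has exactly four Abelian factors of each of the lengths $1,2,3,4$, and at
most three of length $5$. The last subcase in the arXiv version of
\cite{CR11} appears to pass over such words, since it takes two paths
attached to the triangle to be disjoint, whereas here they coincide. (We
have not compared the journal version.) In the proof above, these words are
excluded by the count at the end of Lemma~\ref{pairs}.
\end{rem}

\begin{thebibliography}{9}

\bibitem{AV26}
M. Andrieu and L. Vivion, A proof of Rauzy's conjecture on abelian
complexity, preprint, 2026, arXiv:2605.01577.

\bibitem{CH73}
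E. M. Coven and G. A. Hedlund, Sequences with minimal block growth,
{\it Math. Systems Theory} {\bf 7} (1973), 138--153.

\bibitem{CR11}
J. Currie and N. Rampersad, Recurrent words with constant Abelian
complexity, {\it Adv. in Appl. Math.} {\bf 47} (2011), 116--124. Case
numbers refer to arXiv:0911.5151.

\bibitem{RSZ11}
G. Richomme, K. Saari, and L. Q. Zamboni, Abelian complexity of minimal
subshifts, {\it J. London Math. Soc.} (2) {\bf 83} (2011), 79--95;
arXiv:0911.2914.

\bibitem{Saa09}
A. Saarela, Ultimately constant abelian complexity of infinite words,
{\it J. Autom. Lang. Comb.} {\bf 14} (2009), 255--258.

\end{thebibliography}

\end{document}
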